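\documentclass[11pt]{article}
\usepackage{amsmath,amssymb}
\usepackage[margin=1in]{geometry}
\numberwithin{equation}{section}
\newtheorem{theorem}{Theorem}[section]
\newtheorem{proposition}{Proposition}[section]
\newtheorem{lemma}{Lemma}[section]
\newtheorem{coroll}{Corollary}[section]
\newtheorem{definition}{Definition}[section]
\newtheorem{remark}{Remark}[section]
\newtheorem{examp}{Example}[section]
\newcommand{\C}{\mathbb C}
\newcommand{\Z}{\mathbb Z}
\newcommand{\PP}{\mathbb P^1}
\newcommand{\K}{\mathbb K}
\newcommand{\M}{\mathbb M}
\newcommand{\one}{\mathbf 1}
\newcommand{\ii}{\mathrm i}
\newcommand{\e}{\mathrm e}
\newcommand{\dd}{\mathrm d}
\newcommand{\res}{\mathop{\mathrm{res}}\limits}
\newcommand{\pf}{\noindent{\bf Proof.} }
\newcommand{\QED}{\ {\bf Q.E.D.}\par\medskip}

\title{\bf Inverse spectral problem for rational Lax matrices:\\ arbitrary curves and bounds independent of the size}
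\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}
\maketitle

\begin{abstract}
We give a residue formula for an $n\times n$ rational Lax matrix with prescribed characteristic polynomial and prescribed polar divisor of degree $d$. It applies to every spectral curve, including singular, reducible and non-reduced ones, and it has no denominator depending on the curve.

For a suitable choice of the twisting points, the operator norm of the matrix on the unit circle is at most $Cd^2\rho$. Here $\rho$ is the largest modulus of an eigenvalue over the circle and $C$ is an absolute constant. For matrix polynomials the bound improves to $C\log(2d)\rho$, and to $C\rho$ in the mean square. None of these bounds depends on $n$ or on the genus.

As an application, every polynomial of total degree $n$ in two variables with constant term one has a monic linear determinantal representation of the minimal size $n$ whose norm is, up to an absolute factor, the reciprocal of its zero-free radius.
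\end{abstract}

\tableofcontents

\section{Introduction and setting}

Our purpose is to solve the inverse spectral problem for rational matrices with no genericity assumption on the curve, and with control on the norm of the solution. Let $D$ be an effective divisor of degree $d\ge1$ on $\PP$, and let $L(kD)$ be the space of rational functions $f(x)$ with $(f)\ge-kD$. A {\bf spectral polynomial} is an expression
\begin{equation}\label{P}
P(x,y)=y^n+a_1(x)y^{n-1}+\dots+a_n(x),\qquad a_k\in L(kD).
\end{equation}
A {\bf Lax matrix} for $(P,D)$ is an $n\times n$ matrix $A(x)$ with entries in $L(D)$ such that $\det(y\one-A(x))=P(x,y)$. For $D=d\cdot\infty$ it is a matrix polynomial of degree at most $d$. The companion matrix is not a solution in general, since its poles are too high.

When the spectral curve is smooth, of genus $g$, the Lax matrices modulo constant conjugation are parametrized by the complement of the theta divisor in the Jacobian \cite{Bea}; see also \cite{AHH,Mum}. Bertola and Gekhtman \cite{BG} made the inverse map explicit. From a smooth curve with two meromorphic functions and a generic divisor $\Gamma$ of degree $g+n-1$, they obtain $A(x)$ as a residue of a product of dual Baker--Akhiezer vectors written in Theta functions. A version based on the Szeg\H o kernel is given in \cite{BKS}. Recently Bertola \cite{Ber} replaced the Theta functions by rational expressions. His formula is stated for a smooth plane curve and a non-special divisor, and it inverts the $g\times g$ Brill--Noether matrix of that divisor. In all these formul\ae\ one divides by a quantity that vanishes on the theta divisor, and no estimate of the result is given.

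The case $d=1$ is the problem of linear determinantal representations of plane curves, which goes back to Dixon \cite{Dix}. Plestenjak \cite{Ple} gave an elementary construction of size $n$ for square-free polynomials, which divides by differences of roots. Sharp norm bounds are known at a larger size. Extending work of Kummert \cite{Kum}, Grinshpan, Kaliuzhnyi-Verbovetskyi, Vinnikov and Woerdeman \cite[Thm.~2.1]{GKVW} proved that a polynomial of bidegree $(n_1,n_2)$, with constant term one and no zeros in the bidisc, has a contractive representation of size $n_1+n_2$. For total degree $n$ this size is in general $2n$. Representations of size $n$ with positivity properties are known under hyperbolicity or half-plane hypotheses \cite{HV,Kne}. We know of no earlier bound independent of $n$ for a general curve at the minimal size.

Suppose that $D$ does not meet the unit circle, and define the {\bf spectral radius}
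\begin{equation}\label{rho}
\rho=\max\{|y|:\ P(x,y)=0,\ |x|=1\}.
\end{equation}
Every Lax matrix satisfies $\max_{|x|=1}\|A(x)\|\ge\rho$, where $\|\cdot\|$ is the operator norm. Our main result, Thm.~\ref{main}, is the reverse inequality: {\bf every} spectral polynomial has a Lax matrix with
\begin{equation}\label{intro}
\max_{|x|=1}\|A(x)\|\le C\,d^2\rho ,
\end{equation}
where $C$ is an absolute constant. The bound is uniform in the size, the genus, the singularities of the curve and the position of the poles. For matrix polynomials $d^2$ can be replaced by $\log(2d)$, and the coefficient matrices can be bounded by $C\rho$ independently of $d$ as well.

The matrix comes from a residue formula (Thm.~\ref{formula}) which uses only factorizations of $P$ on finitely many fibres. On a smooth curve it is the matrix of \cite{BG} for an explicit divisor $\Gamma$, and this divisor is never exceptional (Prop.~\ref{bundle}). We choose the divisor rather than allow an arbitrary one; Remark \ref{notall} explains why this is necessary for \eqref{intro}.

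Several ingredients are borrowed. The sequence of twists and the residue pairing of dual wave functions follow \cite{BG}. Configurations with $i$ points on the $i$-th line are those of Berzolari and Radon in bivariate interpolation \cite{Rad}. For $n=2$ our matrices are of the Jacobi--Mumford type \cite{Mum}. Hessenberg matrices appear in \cite{Ple}, and those with prescribed spectra of the leading blocks in \cite{KW}. The estimates use Faber polynomials and Grunsky coefficients \cite[Ch.~3]{Pom}, and the iterated rounding method of Beck and Fiala \cite{BF}. The new step is to expand the wave functions in the Faber polynomials of $P^{1/n}$. In that basis the interpolation conditions become a triangular recursion whose coefficients can be bounded independently of $n$.

Section \ref{secNot} fixes the notation. Section \ref{secInv} contains the reconstruction formula and identifies its line bundle. The bounds are proved in Section \ref{secBound} and applied to plane curves in Section \ref{secDet}.

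\section{Notation and main tools}\label{secNot}

\subsection{Weights and the residue pairing}

For a Laurent series $f$ at $y=\infty$, we write $[f]_+$ for its polynomial part and $[f]_-=f-[f]_+$. The series has {\bf weight} $m$ if
\[
f=\sum_{k\ge0}f_k(x)\,y^{m-k},\qquad f_k\in L(kD).
\]
Weights add under multiplication and are preserved by $[\,\cdot\,]_+$. A function in $L(kD)$ has weight $k$, and $P$ has weight $n$. The coefficient of $y^{-1}$ in a series of weight $m$ lies in $L((m+1)D)$.

For two polynomials in $y$ with coefficients in $\C(x)$ we set
\begin{equation}\label{pairing}
\langle f,h\rangle=-\res_{y=\infty}\frac{f\,h}{P}\,\dd y .
\end{equation}
This is the coefficient of $y^{-1}$ in $fh/P$. It vanishes when $P$ divides $fh$.

\subsection{Faber polynomials and Grunsky coefficients}

The series
\[
\kappa(x,y)=P^{1/n}=y\,(1+a_1y^{-1}+\dots+a_ny^{-n})^{1/n}
\]
has weight one. Its {\bf Faber polynomials} $\Phi_m=[\kappa^m]_+$, $m\ge0$, are monic in $y$, of degree and weight $m$.

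Fix $x$ outside $D$. Every Laurent series in $1/y$ can be re-expanded in powers of $1/\kappa$. Given a series $v=1+O(1/y)$, we have $v[\kappa^m/v]_+=\kappa^m-v[\kappa^m/v]_-$, and the last term is $O(1/y)$. We may therefore define the {\bf Grunsky coefficients twisted by $v$} through
\begin{equation}\label{grunsky}
v\,[\kappa^m/v]_+=\kappa^m+\sum_{l\ge1}c_{m,l}\,\kappa^{-l},\qquad m\ge0 .
\end{equation}
Each $c_{m,l}$ is a polynomial in the coefficients of $P(x,\cdot)$ and $v$.

\begin{lemma}\label{faber}
Suppose that all roots of $P(x,\cdot)$ lie in $|y|\le1$. Then $\kappa$ is holomorphic in $1<|y|<\infty$, where $|y|-1\le|\kappa|\le|y|+1$, and
\begin{equation}\label{Phibound}
|\Phi_m|\le2|\kappa|^m\qquad\text{for }|y|\ge4 .
\end{equation}
If moreover $\log v$ is holomorphic in $|y|>1$ and $|\log v|\le3/(|y|-1)$, then
\begin{equation}\label{cbound}
|c_{m,l}|\le7\cdot8^{m+l}.
\end{equation}
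\end{lemma}
\pf
Let $\lambda_1,\dots,\lambda_n$ be the roots. Then $\kappa=y\prod_a(1-\lambda_a/y)^{1/n}$, which gives the bounds on $|\kappa|$, and also
\[
\Big|\frac{y\,\partial_y\kappa}{\kappa}\Big|=\Big|\frac1n\sum_a\frac{y}{y-\lambda_a}\Big|\le\frac{|y|}{|y|-1}.
\]
If $f$ is holomorphic in $1<|y|<\infty$ and meromorphic at infinity, Cauchy's formula gives
\begin{equation}\label{cauchy}
|[f]_-(y)|\le\frac{R}{|y|-R}\max_{|y'|=R}|f(y')|,\qquad |y|>R>1.
\end{equation}
With $R=2$ and $|y|\ge4$ we get $|[\kappa^m]_-|\le3^m\le|\kappa|^m$, which proves \eqref{Phibound}.

Next,
\[
c_{m,l}=-\frac1{2\pi\ii}\oint_{|y|=7}v\,[\kappa^m/v]_-\,\kappa^l\,\frac{\dd\kappa}{\kappa}.
\]
On this contour $|v|\le\e^{1/2}$ and $|\kappa|\le8$. Inequality \eqref{cauchy} with $R=4$ gives $|[\kappa^m/v]_-|\le\frac43\,\e\,5^m$. Hence $|c_{m,l}|\le\frac76\cdot\frac43\,\e^{3/2}\,5^m8^l\le7\cdot8^{m+l}$.
\QED

\section{Inverse spectral problem for arbitrary spectral curves}\label{secInv}

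We use the following data.
\begin{enumerate}
\item A rational function $w(x)$ with polar divisor exactly $D$, and distinct non-critical values $\zeta_1,\dots,\zeta_{n-1}\in\C$ of $w$. We put $\ell_i=w-\zeta_i$ and $Z_i=w^{-1}(\zeta_i)$. The sets $Z_i$ have $d$ points each, are pairwise disjoint and avoid $D$.
\item For each $i$, a linear interpolation operator $I_i:\C^{Z_i}\to L(D)$, that is, a right inverse of the restriction to $Z_i$. One exists because $\dim L(D)=d+1$ and the kernel of the restriction is $\C\,\ell_i$.
\item For each $i$ and each $\xi\in Z_i$, a factorization into monic polynomials
\begin{equation}\label{factor}
P(\xi,y)=F_\xi(y)\,G_\xi(y),\qquad\deg F_\xi=i .
\end{equation}
\end{enumerate}
Such data exist for every $P$. The two factors in \eqref{factor} may have multiple or common roots. For $\xi\in Z_i$ we put
\[
v_\xi=F_\xi/\kappa(\xi,y)^i
\]
and denote by $c_{m,l}(\xi)$ the coefficients \eqref{grunsky} at $x=\xi$, twisted by $v_\xi$.

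\subsection{Dual wave polynomials}

Fix $j$ with $0\le j\le n-1$. In this subsection we suppress the dependence on $j$ and write
\[
z_r=\zeta_{j-r}\quad(0\le r<j),\qquad \omega_k=\prod_{0\le r<k}(w-z_r)\quad(0\le k\le j).
\]
Starting from $f_0=1$, we define for $k=1,\dots,j$ the functions $h_{k,r}$ on $Z_{j-r}$, $0\le r<k$, and the rational functions $f_k$ by
\begin{equation}\label{recursion}
h_{k,r}=\sum_{m=0}^{r}\frac{c_{r-m,\,k-r}\;f_m}{\prod_{m\le t<k,\ t\ne r}(z_r-z_t)}\ \bigg|_{Z_{j-r}},
\qquad
f_k=\sum_{r=0}^{k-1}\frac{I_{j-r}\,h_{k,r}}{w-z_r}.
\end{equation}
The first formula makes sense because the poles of $f_m$ lie in the sets $Z_{j-r'}$ with $r'<m\le r$. Finally we put
\begin{equation}\label{qj}
u_k=\omega_kf_k\in L(kD),\qquad q_j(x,y)=\sum_{k=0}^ju_k(x)\,\Phi_{j-k}(x,y).
\end{equation}

\begin{proposition}\label{wave}
The polynomial $q_j$ is monic in $y$, of degree and weight $j$. For $1\le i\le j$ and $\xi\in Z_i$, the factor $F_\xi$ divides $q_j(\xi,\cdot)$.
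\end{proposition}
\pf
The first assertion follows from \eqref{qj}. For the second, let $r=j-i$. For $r<k\le j$, only the $r$-th term of $f_k$ contributes to $u_k(\xi)$, so that
\begin{equation}\label{nodes}
u_k(\xi)=h_{k,r}(\xi)\prod_{t<k,\ t\ne r}(z_r-z_t)=\sum_{m=0}^rc_{r-m,\,k-r}(\xi)\,u_m(\xi).
\end{equation}
Consider the polynomial $H(y)=\sum_{m=0}^ru_m(\xi)\,[\kappa^{r-m}/v_\xi]_+$. Since $F_\xi=\kappa^iv_\xi$, formula \eqref{grunsky} gives
\[
F_\xi H=\sum_{m=0}^ru_m(\xi)\,\kappa^{j-m}+\sum_{l\ge1}\Big(\sum_{m=0}^rc_{r-m,\,l}(\xi)\,u_m(\xi)\Big)\kappa^{i-l}.
\]
For $l\le i$ the inner sum equals $u_{r+l}(\xi)$ by \eqref{nodes}. The terms with $l>i$ are $O(1/y)$. Taking polynomial parts, we find $F_\xi H=q_j(\xi,\cdot)$.
\QED

The {\bf reversed data} consist of the values $\zeta_{n-1},\dots,\zeta_1$ in this order, the same interpolation operators, and the factors $G_\xi$ in place of $F_\xi$. The reversal replaces each $v_\xi$ by $1/v_\xi$. Let $\widehat q_i$ be the polynomial \eqref{qj} of degree $n-1-i$ built from the reversed data. By Prop.~\ref{wave},
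\begin{equation}\label{dualdiv}
G_\xi\ \text{ divides }\ \widehat q_i(\xi,\cdot)\qquad\text{for }\xi\in Z_m,\ m>i .
\end{equation}

\begin{definition}
The {\bf dual wave polynomials} are
\[
\psi_j=\frac{q_j}{\ell_1\cdots\ell_j},\qquad\varphi_i=\ell_1\cdots\ell_i\;\widehat q_i,\qquad0\le i,j\le n-1 .
\]
\end{definition}

\subsection{Residue formula for the Lax matrix}

Define two $n\times n$ matrices by
\begin{equation}\label{KM}
\K_{ji}=-\res_{y=\infty}\frac{\psi_j\,\varphi_i}{P}\,\dd y,\qquad
\M_{ji}(x)=-\res_{y=\infty}\frac{y\,\psi_j\,\varphi_i}{P}\,\dd y .
\end{equation}

\begin{theorem}\label{formula}
Let $P$ be any spectral polynomial, with any data as above. Then $\K$ is constant and lower triangular with unit diagonal, and
\begin{equation}\label{Lax}
A(x)=\M(x)\,\K^{-1}
\end{equation}
is a Lax matrix for $(P,D)$. It has Hessenberg form: $A_{j,j+1}=\ell_{j+1}$, and $A_{ji}=0$ for $i>j+1$. For fixed $w,\zeta_i,I_i$, its coefficients are polynomials in the coefficients of $P$ and of the $F_\xi$.
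\end{theorem}
\pf
Let $\epsilon\in\{0,1\}$. The series $y^\epsilon q_j\widehat q_i/P$ has weight $j-i+\epsilon-1$ and leading coefficient one. Therefore $\langle y^\epsilon q_j,\widehat q_i\rangle$ is zero if $j-i+\epsilon<0$, is one if $j-i+\epsilon=0$, and lies in $L((j-i+\epsilon)D)$ in general.

Let $i<m\le j$ and $\xi\in Z_m$. By Prop.~\ref{wave} and \eqref{dualdiv}, $P(\xi,\cdot)=F_\xi G_\xi$ divides $q_j\widehat q_i$ at $x=\xi$, so the pairing vanishes at $\xi$. Each $\ell_m$ has simple zeros on $Z_m$ and polar divisor exactly $D$. It follows that
\begin{equation}\label{entries}
\langle y^\epsilon\psi_j,\varphi_i\rangle=\frac{\langle y^\epsilon q_j,\widehat q_i\rangle}{\ell_{i+1}\cdots\ell_j}\ \in\ L(\epsilon D)\qquad(j\ge i).
\end{equation}
Thus $\K$ is constant and lower triangular with unit diagonal. The matrix $\M$ has entries in $L(D)$, with $\M_{j,j+1}=\ell_{j+1}$ and $\M_{ji}=0$ for $i>j+1$. Multiplication by $\K^{-1}$ on the right preserves these properties.

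The $\psi_j$ have degrees $0,\dots,n-1$, so they form a basis of $\C(x)[y]/(P)$. Hence $y\psi_j\equiv\sum_mB_{jm}\psi_m$ modulo $P$, for a matrix $B$ over $\C(x)$. As $B$ represents multiplication by $y$, its characteristic polynomial is $P$. Pairing with $\varphi_i$ gives $\M=B\K$, that is, $B=A$.

Finally, the denominators in \eqref{recursion} and \eqref{entries} do not depend on $P$ or on the $F_\xi$, and $\det\K=1$. This proves the last assertion.
\QED

\subsection{The line bundle}

The equation $P=0$ defines a curve $\Sigma$ in the total space of $\mathcal O(D)$, with a projection $X:\Sigma\to\PP$ of degree $n$. One has $X_*\mathcal O_\Sigma=\bigoplus_{k=0}^{n-1}\mathcal O(-kD)$. Assume, in this subsection only, that $\Sigma$ is smooth. Its genus is then $g=\frac12dn(n-1)-n+1$. Put
\[
\Gamma=\sum_{i=1}^{n-1}\ \sum_{\xi\in Z_i}\ \sum_{G_\xi(\lambda)=0}(\xi,\lambda),\qquad\deg\Gamma=\tfrac12dn(n-1)=g+n-1,
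\]
where roots are counted with multiplicity.

\begin{proposition}\label{bundle}
For every choice of the factorizations \eqref{factor}, the functions $\psi_0,\dots,\psi_{n-1}$ form a basis of $H^0(\Sigma,\mathcal O(\Gamma))$, and $H^0(\Sigma,\mathcal O(\Gamma-\mathfrak X))=0$ for any fibre $\mathfrak X$ of $X$.
\end{proposition}
\pf
The function $\psi_j$ is regular over $D$, because $q_j$ has weight $j$. Its only possible poles are the points $(\xi,\lambda)$ with $\xi\in Z_i$, $i\le j$. Let $\mu$ and $\mu'$ be the multiplicities of $\lambda$ as a root of $P(\xi,\cdot)$ and of $F_\xi$. At this point of $\Sigma$, the function $\ell_i$ vanishes to order $\mu$, and $F_\xi(y)$ vanishes to order at least $\mu'$. By Prop.~\ref{wave}, $q_j$ lies in the local ideal $(\ell_i,F_\xi)$. So the pole of $\psi_j$ has order at most $\mu-\mu'$, which is the multiplicity of $\lambda$ in $G_\xi$.

The $\psi_j$ therefore define an injective map of sheaves $\mathcal O^n\to X_*\mathcal O(\Gamma)$. The target has rank $n$ and degree $\deg\Gamma-\frac12dn(n-1)=0$, so the map is an isomorphism. Both assertions follow, the second from $H^0(\PP,\mathcal O(-1))=0$.
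\QED

The second assertion says that $\Gamma-\mathfrak X$ is off the theta divisor. This is the genericity condition under which the Cauchy kernel of \cite[Sect.~3]{BG} exists. The relation $y\psi=A\psi$ on $\Sigma$ determines $A$, so \eqref{Lax} is the matrix of \cite{BG} for the divisor $\Gamma$ and the basis $\psi$.

\begin{remark}\label{notall}\rm
If $g\ge1$, the complement of the theta divisor is not compact, whereas the Lax matrices of norm at most a given number form a compact set. So no bound can hold for all line bundles at once, even after constant conjugation. An estimate such as \eqref{intro} requires a choice of $\Gamma$.
\end{remark}

\section{Bounds independent of the size}\label{secBound}

\begin{theorem}\label{main}
There is an absolute constant $C$ with the following property. Let $D$ be an effective divisor of degree $d\ge1$ with no point on the unit circle. Let $P$ be any spectral polynomial \eqref{P}, of any degree $n$, with spectral radius $\rho$.
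\begin{enumerate}
\item[(a)] There is a Lax matrix for $(P,D)$ with $\max_{|x|=1}\|A(x)\|\le Cd^2\rho$.
\item[(b)] If $D$ is supported on $\{0,\infty\}$, there is one with $\max_{|x|=1}\|A(x)\|\le C\log(2d)\,\rho$.
\item[(c)] If $D$ is supported on $\{0,\infty\}$, there is one, $A(x)=\sum_mA_mx^m$, with $\big\|\sum_mA_m^*A_m\big\|^{1/2}\le C\rho$.
\end{enumerate}
\end{theorem}

The proof occupies the rest of this section. After the normalizations below, the matrix will be \eqref{Lax} conjugated by a constant diagonal matrix.

If $\rho=0$, then $P=y^n$ and we take $A=0$. Otherwise we rescale $y$ so that $\rho=1$.

We may also assume that $D$ lies outside the closed unit disc. Indeed, let $D_0$ be the part of $D$ inside the disc, $D_0^*$ its reflection in the circle, and $b$ a Blaschke product with divisor $D_0-D_0^*$. Then $b^nP(x,y/b)$ is a spectral polynomial for the divisor $D-D_0+D_0^*$, with the same $d$ and $\rho$. If $\widetilde A$ is a Lax matrix for it, then $\widetilde A/b$ is a Lax matrix for $(P,D)$, and $|b|=1$ on the circle. In cases (b) and (c) we are reduced to $D=d\cdot\infty$.

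After these reductions,
\begin{equation}\label{roots}
\text{all roots of $P(x,\cdot)$ lie in $|y|\le1$ whenever $|x|\le1$.}
\end{equation}
To see this, note that the power sums of the roots are holomorphic in the closed disc. By the maximum principle they are all bounded by $n$ there. Hence the expansion of $\partial_yP/P$ at infinity converges for $|y|>1$.

\subsection{Choice of the fibres}

Let $w$ be a Blaschke product with polar divisor $D$; for $D=d\cdot\infty$ we take $w=x^d$. For a number $s\in[\frac14,\frac12]$, to be fixed in Lemma \ref{interp}, put
\begin{equation}\label{zeta}
\zeta_j=s\,\e^{2\pi\ii\,j\sqrt2}.
\end{equation}
The sets $Z_j$ lie in the open unit disc, and
\begin{equation}\label{ellbound}
\tfrac12\le|\ell_j(x)|\le\tfrac32\qquad\text{for }|x|=1 .
\end{equation}
The point of \eqref{zeta} is that every block of consecutive values is well separated.

\begin{lemma}\label{sep}
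For $r\ne t$ we have $|\zeta_r-\zeta_t|\ge4^{-|r-t|}$. For $m\le r<k$ we have
\[
\prod_{m\le t<k,\ t\ne r}|\zeta_r-\zeta_t|\ge24^{-(k-m-1)}.
\]
\end{lemma}
\pf
Let $\delta_a$ be the distance from $a\sqrt2$ to the nearest integer $N$. For $a\ge1$,
\[
\delta_a=\frac{|2a^2-N^2|}{a\sqrt2+N}\ge\frac1{4a}\ge4^{-a}.
\]
Moreover $|\zeta_r-\zeta_t|\ge4s\,\delta_{|r-t|}\ge\delta_{|r-t|}$. This proves the first claim.

For distinct $a',a''\in\{0,\dots,a\}$, the difference $\delta_{a'}-\delta_{a''}$ is congruent modulo $\Z$ to $\pm(a'\pm a'')\sqrt2$ for some choice of signs. Its modulus is therefore at least $1/(8a)$. Since $\delta_0=0$, arranging these numbers in increasing order gives
\[
\delta_1\cdots\delta_a\ge\frac{a!}{(8a)^a}\ge(8\e)^{-a}\ge24^{-a}.
\]
Apply this with $a=r-m$ and with $a=k-1-r$.
\QED

Let $p\in\{4,\infty\}$. We write $|h|_{p,i}$ for the $L^p$ norm on $Z_i$, and $\|f\|_p$ for the $L^p$ norm on the unit circle, both for the uniform probability measure. A number $\Lambda\ge1$ is an {\bf interpolation constant} for $p$ if, for all $i,i'$ and all $h\in\C^{Z_i}$,
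\begin{equation}\label{Lambda}
|I_ih|_{p,i'}\le\Lambda\,|h|_{p,i},\qquad\|I_ih\|_p\le\Lambda\,|h|_{p,i}.
\end{equation}

\begin{lemma}\label{interp}
One can choose $s$ and the operators $I_i$ so that the $\zeta_i$ are non-critical and the following are interpolation constants, with $C_0$ absolute:
\begin{enumerate}
\item[(a)] $\Lambda=12d^2$ for $p=\infty$ and any $D$;
\item[(b)] $\Lambda=C_0\log(2d)$ for $p=\infty$ and $D=d\cdot\infty$, and $\Lambda=1$ if moreover $d=1$;
\item[(c)] $\Lambda=C_0$ for $p=4$ and $D=d\cdot\infty$.
\end{enumerate}
\end{lemma}
\pf
(a) The function $w$ has at most $d-1$ critical values in the unit disc. Hence there is $s\in[\frac14,\frac12]$ at distance at least $1/(8d)$ from the moduli of all of them. For $\xi\in Z_i$, the branch of $w^{-1}$ sending $\zeta_i$ to $\xi$ maps the disc $|\zeta-\zeta_i|<1/(8d)$ into the unit disc. The Schwarz--Pick lemma gives $(1-|\xi|^2)\,|w'(\xi)|\ge1/(8d)$. Define
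\[
(I_ih)(x)=\sum_{\xi\in Z_i}h(\xi)\,\frac{w(x)-\zeta_i}{(1-|\xi|^2)\,w'(\xi)}\cdot\frac{1-\bar\xi x}{x-\xi}.
\]
This function lies in $L(D)$ and interpolates $h$. On the unit circle each of its $d$ terms has modulus at most $12d\,|h(\xi)|$. The maximum principle extends the resulting bound to the disc.

(b), (c) Take $s=\frac12$ and let $I_ih$ be the Lagrange interpolant of degree less than $d$. Each $Z_i$ consists of $d$ equally spaced points on the circle $S$ of radius $2^{-1/d}$. We use two classical facts about a polynomial $f$ of degree less than $d$ and $d$ equally spaced points of $S$ \cite[Ch.~X]{Zyg}. First, $\max_S|f|$ is at most an absolute multiple of $\log(2d)$ times the maximum of $|f|$ over the points. Second, by the Marcinkiewicz--Zygmund inequalities, the normalized $L^4$ norms of $f$ on $S$ and on the points differ by at most an absolute factor.

These facts give the first inequality in \eqref{Lambda}, and the second one with $S$ in place of the unit circle. Passing from $S$ to the unit circle costs at most a factor $2$, by the monotonicity of the integral means of $x^{d-1}f(1/x)$. For $d=1$ the interpolant is a constant, so $\Lambda=1$.
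\QED

\subsection{Choice of the factors}

We choose $F_\xi$ so that it carries its proportional share of every power sum of the roots, up to an error independent of $n$.

\begin{lemma}\label{round}
Let $\lambda_1,\dots,\lambda_n$ lie in the closed unit disc and let $0\le i\le n$. There is a set $J\subset\{1,\dots,n\}$ with $i$ elements such that
\[
\Big|\sum_{a\in J}\lambda_a^k-\frac in\sum_{a=1}^n\lambda_a^k\Big|\le2k+1\qquad\text{for all }k\ge1 .
\]
\end{lemma}
\pf
We round iteratively, as in \cite{BF}. Put $\theta^{(n)}=(i/n,\dots,i/n)$. For $k=n-1,\dots,0$, consider the points $\theta\in[0,1]^n$ that agree with $\theta^{(k+1)}$ in all its integer coordinates and satisfy
\[
\sum_a\theta_a\lambda_a^m=\frac in\sum_a\lambda_a^m,\qquad0\le m\le k .
\]
They form a polytope containing $\theta^{(k+1)}$. Let $\theta^{(k)}$ be one of its vertices. The displayed conditions amount to $2k+1$ real linear equations, so $\theta^{(k)}$ has at most $2k+1$ non-integer coordinates.

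In particular $\theta^{(0)}$ has at most one non-integer coordinate. Its coordinates sum to $i$, so it is the indicator of a set $J$ with $i$ elements. It differs from $\theta^{(k)}$ only in the non-integer coordinates of $\theta^{(k)}$, and by at most one in each. This proves the bound for $k<n$. For $k\ge n$ the left side is at most $n$.
\QED

For $\xi\in Z_i$ we apply the lemma to the roots of $P(\xi,\cdot)$, as \eqref{roots} allows, and set $F_\xi=\prod_{a\in J}(y-\lambda_a)$. Then
\[
\log v_\xi=-\sum_{k\ge1}\frac1{k\,y^k}\Big(\sum_{a\in J}\lambda_a^k-\frac in\sum_{a=1}^n\lambda_a^k\Big),
\qquad\text{so}\qquad|\log v_\xi|\le\frac3{|y|-1}.
\]
The same bound holds for $1/v_\xi$. By Lemma \ref{faber}, the estimate \eqref{cbound} holds at all points $\xi$, both for the data and for the reversed data.

\subsection{Estimate of the wave polynomials}

From now on $\Lambda$ is an interpolation constant for $p$, and $\beta=2304\,\Lambda$.

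\begin{proposition}\label{ubound}
For every $j$, the coefficients in \eqref{qj} satisfy $\|u_k\|_p\le\beta^k$. The same holds for the reversed data.
\end{proposition}
\pf
Lemma \ref{sep} is unchanged by reversing the order of the $\zeta_j$. It therefore applies to the numbers $z_r$ in both cases. Put $N_0=1$ and
\[
N_k=\Lambda\sum_{r<k}4^{k-r}\,|h_{k,r}|_{p,\,j-r}\qquad(1\le k\le j).
\]
For $1\le m\le r$, the second formula in \eqref{recursion}, together with \eqref{Lambda} and Lemma \ref{sep}, gives
\[
|f_m|_{p,\,j-r}\le\Lambda\sum_{r'<m}4^{r-r'}\,|h_{m,r'}|_{p,\,j-r'}=4^{r-m}N_m .
\]
The bound $|f_m|_{p,\,j-r}\le4^{r-m}N_m$ is also true for $m=0$. Inserting it in the first formula of \eqref{recursion}, and using \eqref{cbound} and Lemma \ref{sep}, we get
\[
|h_{k,r}|_{p,\,j-r}\le\sum_{m=0}^r7\cdot8^{k-m}\cdot24^{k-m-1}\cdot4^{r-m}N_m .
\]
For given $m$ there are $k-m$ indices $r$ with $m\le r<k$. Hence
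\begin{equation}\label{Nk}
N_k\le\frac{7\Lambda}{24}\sum_{m<k}(k-m)\,768^{k-m}N_m .
\end{equation}
This inequality involves neither $n$ nor $j$. Since
\[
\frac{7\Lambda}{24}\sum_{l\ge1}\frac{l}{(2\Lambda)^l}\le\frac{7\Lambda}{24}\cdot\frac2\Lambda<1,
\]
induction gives $N_k\le(1536\,\Lambda)^k$. Finally, \eqref{ellbound} and \eqref{Lambda} show that for $k\ge1$
\[
\|u_k\|_p\le\Big(\frac32\Big)^{k-1}\sum_{r<k}\|I_{j-r}h_{k,r}\|_p\le\Big(\frac32\Big)^kN_k\le\beta^k .
\]
For $k=0$ we have $u_0=1$.
\QED

\subsection{Estimate of the Lax matrix}

For a matrix function $B$ on the unit circle, define
\[
\mathcal N_\infty(B)=\max_{|x|=1}\|B(x)\|,\qquad
\mathcal N_4(B)=\Big\|\frac1{2\pi}\int_{|x|=1}B^*B\,|\dd x|\Big\|^{1/2}.
\]
In both cases $\mathcal N_p(B)$ is the supremum, over constant unit vectors $\mathbf a\in\C^n$, of the $L^{p/2}$ norm of the Euclidean length of $B(x)\mathbf a$. So $\mathcal N_p$ is a norm, and $\mathcal N_p(BB')\le\mathcal N_p(B)\|B'\|$ for constant $B'$. If $B$ is supported on a single diagonal, then $\mathcal N_p(B)$ is the largest $L^{p/2}$ norm of its entries.

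\begin{proposition}\label{Abound}
Let $A$ be the matrix \eqref{Lax} for the data chosen above. Put $\tau=10^6\Lambda$ and $\Delta=\mathrm{diag}(1,\tau,\dots,\tau^{n-1})$. Then
\[
\mathcal N_p(\Delta^{-1}A\Delta)\le3\cdot10^6\,\Lambda .
\]
\end{proposition}
\pf
Let $|x|=1$ and $|y|=R$, where $R=2\beta+1$. By \eqref{roots} and Lemma \ref{faber}, we have $2\beta\le|\kappa|\le R+1$ and
\[
|q_j|\le2\,|\kappa|^j\,U_j(x),\qquad U_j=\sum_{k=0}^j|u_k|\,(2\beta)^{-k}.
\]
Prop.~\ref{ubound} gives $\|U_j\|_p\le2$. In the same way $|\widehat q_i|\le2|\kappa|^{n-1-i}\,\widehat U_i(x)$ with $\|\widehat U_i\|_p\le2$.

We compute the pairing \eqref{pairing} as an integral over $|y|=R$, where $|P|=|\kappa|^n$. For $j\ge i$ and $\epsilon\in\{0,1\}$,
\[
|\langle y^\epsilon q_j,\widehat q_i\rangle|\le4R^{1+\epsilon}\,U_j\widehat U_i\,\max_{|y|=R}|\kappa|^{j-i-1}\le5\,(R+1)^{j-i+\epsilon}\,U_j\widehat U_i .
\]
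H\"older's inequality gives $\|U_j\widehat U_i\|_{p/2}\le4$. Put $\gamma=10^4\Lambda$, so that $2(R+1)\le\gamma$. From \eqref{entries} and \eqref{ellbound} we obtain
\begin{equation}\label{decay}
|\K_{ji}|\le20\,\gamma^{j-i},\qquad\|\M_{ji}\|_{p/2}\le10\,\gamma^{j-i+1}\qquad(j\ge i).
\end{equation}

Conjugation by $\Delta$ multiplies the entry $(j,i)$ by $\tau^{i-j}$, and $\tau=100\gamma$. Write $\K'=\Delta^{-1}\K\Delta$ and $\M'=\Delta^{-1}\M\Delta$. Summing over the diagonals, we find
\[
\|\K'-\one\|\le20\sum_{l\ge1}100^{-l}<\frac14,\qquad
\mathcal N_p(\M')\le\frac{3\tau}2+\frac\tau{10}\sum_{l\ge0}100^{-l}<2\tau .
\]
The term $3\tau/2$ accounts for the superdiagonal entries $\tau\ell_{j+1}$. Thus $\|\K'^{-1}\|\le\frac43$, and $\mathcal N_p(\M'\K'^{-1})\le3\tau$.
\QED

\noindent{\bf Proof of Theorem \ref{main}.}
By Thm.~\ref{formula}, $\Delta^{-1}A\Delta$ is a Lax matrix for $(P,D)$. Apply Prop.~\ref{Abound} with the three interpolation constants of Lemma \ref{interp}. In case (c), Parseval's identity gives $\mathcal N_4\big(\sum_mA_mx^m\big)^2=\big\|\sum_mA_m^*A_m\big\|$.
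\QED

\section{Determinantal representations of plane curves}\label{secDet}

We now specialize to $d=1$. In this case Thm.~\ref{main} determines the least norm of a Lax matrix up to an absolute factor.

\begin{coroll}\label{plane}
Let $|\cdot|$ be any norm on $\C^2$. Let $Q(x_1,x_2)$ be a polynomial of total degree at most $n$, with $Q(0,0)=1$ and with no zeros in the open unit ball of this norm. Then there are $n\times n$ matrices $B_1,B_2$ such that
\[
Q=\det(\one-x_1B_1-x_2B_2),\qquad\|x_1B_1+x_2B_2\|\le6\cdot10^6\,|(x_1,x_2)| .
\]
\end{coroll}
\pf
Suppose first that the ball is the unit bidisc. Then $P(x,y)=y^nQ(1/y,x/y)$ is a spectral polynomial for $D=\infty$, with $\rho\le1$. By Prop.~\ref{Abound} with $\Lambda=1$, it has a Lax matrix $B_1+xB_2$ of norm at most $3\cdot10^6$ on the unit circle. Homogenizing gives the determinantal identity. It also gives $\|x_1B_1+x_2B_2\|\le3\cdot10^6$ on the unit torus, and hence on the bidisc by the maximum principle.

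For a general norm, Auerbach's lemma provides linear coordinates in which
\[
\max(|x_1|,|x_2|)\le|(x_1,x_2)|\le|x_1|+|x_2| .
\]
Then $Q$ has no zeros in the open bidisc of radius $\frac12$, and we apply the first case to $Q(x_1/2,x_2/2)$.
\QED

Conversely, a representation with $\|x_1B_1+x_2B_2\|\le c\,|(x_1,x_2)|$ forces $Q$ to have no zeros in the open ball of radius $1/c$. So the corollary is optimal up to the value of the constant. Compared with \cite[Thm.~2.1]{GKVW}, it lowers the size from $2n$ to $n$ at the cost of an absolute factor in the norm. Some such factor is unavoidable.

\begin{examp}\rm
Let $P=y^2-x^2+1$ and $D=\infty$, so that $\rho=\sqrt2$. Any Lax matrix $A=A_0+xA_1$ satisfies $A^2=(x^2-1)\one$, whence $A_0^2=-\one$ and $A_1^2=\one$. The matrices $A(\pm1)$ are nilpotent, so they have rank at most one. Therefore
\[
\|A(1)\|\,\|A(-1)\|\ge\big|\mathrm{Tr}\big(A(1)A(-1)\big)\big|=\big|\mathrm{Tr}(A_0^2-A_1^2)\big|=4 .
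\]
Every Lax matrix for $(P,D)$ thus has norm at least $\sqrt2\,\rho$ at some point of the circle.
\end{examp}

\paragraph{Conclusion.}
For a fixed degree $d$ of the polar divisor, the least norm of a Lax matrix is comparable to the spectral radius of its curve, uniformly in the size and with no assumption on the curve. We have not tried to optimize the numerical constants. The dependence on $d$ in parts (a) and (b) of Thm.~\ref{main} enters only through Lemma \ref{interp}, and we do not know whether it can be removed, as it is in part (c). Our construction controls the positions and orders of the poles, but it does not prescribe the ranks of the polar parts when the curve is singular over $D$. A bound with these ranks prescribed would need a further idea.

\end{document}
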